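\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\ddb}{\sqrt{-1}\,\partial\bar\partial}

\begin{document}

\title[Mean RC curvature and the maximal volume]{Mean RC curvature, the maximal volume and a characterization of the projective space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Datar and Seshadri proved that a compact K\"ahler manifold with mean RC curvature at least $\frac{n+1}{n}$ has volume at most that of the Fubini--Study metric on $\PP^n$, and asked whether equality characterizes that metric. First we prove, with no further hypothesis, that equality forces the manifold to be biholomorphic to $\PP^n$. Secondly we show that the metric is then Fubini--Study unless its curvature tensor has a specific degeneracy somewhere. We rule out this alternative under each of three extra assumptions, but not in general. Thirdly, the same argument shows that $\PP^n$ is the only Fano manifold with semistable tangent bundle and anticanonical degree at least $(n+1)^n$.
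\end{abstract}

\maketitle

\section{Introduction}

Bishop's volume comparison is not sharp for K\"ahler manifolds of complex dimension $n\ge2$, since its model space is not K\"ahler. The natural model is $\PP^n$ with the Fubini--Study metric $\omega_{FS}=\ddb\log|Z|^2$. It has holomorphic sectional curvature $H=2$, Ricci curvature $n+1$, and $\int\omega_{FS}^n=(2\pi)^n$. Fujita \cite{Fuj} proved that it is the unique maximizer of the volume among K\"ahler--Einstein manifolds with this Einstein constant. K. Zhang \cite{Zh} extended the bound to $\Ric\ge n+1$, and Y. Liu settled the equality case in the appendix of that paper.

Recently Datar and Seshadri \cite{DS} obtained the same bound and the same rigidity under $H\ge2$. They also found one condition behind both inequalities. Their \emph{mean RC curvature} $\mu_{RC}$ (see Section 2) is at least $\frac{n+1}{n}$ if either $\Ric\ge n+1$ or $H\ge2$, and they proved that
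\begin{equation}\label{eq:DS}
\mu_{RC}\ge\frac{n+1}{n}\quad\Longrightarrow\quad\int_X\omega^n\le(2\pi)^n.
\end{equation}
They left the equality case open, and asked in Section 6 of \cite{DS} whether $(X,\omega)$ must then be holomorphically isometric to $(\PP^n,\omega_{FS})$. Our first result identifies the manifold. Throughout the paper manifolds are connected and $n\ge2$.

\begin{theorem}\label{thm:1}
Let $(X^n,\omega)$ be a compact K\"ahler manifold with $\mu_{RC}\ge\frac{n+1}{n}$ and $\int_X\omega^n=(2\pi)^n$. Then $X$ is biholomorphic to $\PP^n$, and $\omega$ is cohomologous to $\omega_{FS}$.
\end{theorem}

The hypothesis does not say that $X$ is Fano, nor that $[\omega]/2\pi$ is rational or proportional to $c_1(X)$. All of this has to come out of the proof.

The second result concerns the metric.

\begin{theorem}\label{thm:2}
Let $(X,\omega)$ be as in Theorem \ref{thm:1}. It is holomorphically isometric to $(\PP^n,\omega_{FS})$ if any one of the following holds:

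(i) the bound on $\mu_{RC}$ is realized by a continuous Hermitian metric $\alpha$, namely $\alpha^{i\bar j}R_{i\bar jv\bar v}\ge\frac{n+1}{n}(\tr_\alpha\omega)|v|^2$ for all $v\in T'X$;

(ii) $H>2-\frac{2}{n^2}$;

(iii) the curvature operator is nonnegative on the trace-free real $(1,1)$-forms.
\end{theorem}

Case (i) with $\alpha=\omega$ is the rigidity under $\Ric\ge n+1$, and case (ii) contains the rigidity under $H\ge2$. So both known theorems follow from one argument.

We do not answer the question of \cite{DS} in full. It remains open whether a metric on $\PP^n$ which satisfies none of (i)--(iii) can attain equality in (\ref{eq:DS}). Proposition \ref{prop:alt} gives an algebraic identity which the curvature of such a metric would have to satisfy at some point.

Theorem \ref{thm:1} is deduced from a statement which involves no metric (Theorem \ref{thm:alg}). That statement also applies to Fano manifolds.

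\begin{corollary}\label{cor:fano}
Let $X^n$ be a Fano manifold whose tangent bundle is slope semistable with respect to $-K_X$. Then $(-K_X)^n\le(n+1)^n$, with equality if and only if $X\cong\PP^n$.
\end{corollary}

The tangent bundle of a K\"ahler--Einstein manifold is semistable, so this contains the theorem of Fujita quoted above.

We now say where the ingredients come from. The Bochner argument of Section 3 is that of Yang \cite{Ya} for uniformly RC-positive metrics. The version in which the formula is averaged over several directions is in Section 4 of Ni \cite{Ni}. The passage from a vanishing theorem to the sharp inequality (\ref{eq:DS}) is due to Datar and Seshadri \cite{DS}. We include a proof because we need the inequality with a remainder term. The plan of going from the maximal volume to a large Seshadri constant, and from there to $\PP^n$, is Fujita's \cite{Fuj}. To carry it out for an arbitrary real polarization we use the minimal model program \cite{BCHM}, a theorem of Liu and Zhuang \cite{LZ}, and a limiting argument which proves that $[\omega]/2\pi$ is integral.

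\section{Definitions and statements of results}

Write $\omega=\sqrt{-1}g_{i\bar j}dz^i\wedge d\bar z^j$, let $R$ be its curvature tensor, and let $\Omega=(T'X)^*$. We set
$$
c\doteqdot\frac{n+1}{n}.
$$
A \emph{weight} at $x\in X$ is a Hermitian tensor $A=(A^{i\bar j})\ge0$ with $A^{i\bar j}g_{i\bar j}=1$. Contracting with a weight is the same as averaging over unit vectors against a probability measure. Put $R_A(v,\bar v)\doteqdot A^{i\bar j}R_{i\bar jv\bar v}$. We use the mean RC curvature in the form
$$
\mu_{RC}(x)\doteqdot\max_{A}\ \min_{v\in T'_xX,\ |v|=1}R_A(v,\bar v),
$$
where $A$ runs over the weights at $x$. Call a weight \emph{good} if $R_A\ge c\,g$. Thus $\mu_{RC}\ge c$ means that every point has a good weight. Such a weight may be singular, and no regularity in $x$ is assumed.

Theorem \ref{thm:1} uses the curvature only through the following property.

\begin{definition}\label{def:adm}
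Let $X^n$ be a projective manifold. An ample class $L\in N^1(X)_\RR$ is \emph{admissible} if
$$
H^0(X,\Omega^{\otimes m}\otimes F)=\{0\}
$$
for every integer $m\ge1$ and every line bundle $F$ such that $cmL-c_1(F)$ is ample.
\end{definition}

\begin{proposition}\label{prop:van}
(i) If $(X^n,\omega)$ is a compact K\"ahler manifold with $\mu_{RC}\ge c$, then $X$ is projective and $L=[\omega]/2\pi$ is admissible.

(ii) If $X^n$ is Fano and $T'X$ is slope semistable with respect to $-K_X$, then $L=-K_X/(n+1)$ is admissible.
\end{proposition}

\begin{theorem}\label{thm:alg}
Let $L$ be an admissible class on a projective manifold $X^n$. Then $L^n\le1$. If $L^n=1$, then $X\cong\PP^n$ and $L$ is the hyperplane class.
\end{theorem}

Theorem \ref{thm:1} and Corollary \ref{cor:fano} follow at once from these two statements. Proposition \ref{prop:van} is proved in Section 3, Theorem \ref{thm:alg} in Sections 4 and 5, and Theorem \ref{thm:2} in Section 6.

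We shall need three known results. For classes in $N^1(X)_\RR$ write $D<D'$ if $D'-D$ is ample. The Seshadri constant of an ample class $D$ at a smooth point $x$ is
$$
\epsilon(D,x)=\inf_{C\ni x}\frac{D\cdot C}{\mult_xC},
$$
the infimum being over irreducible curves. A \emph{$\QQ$-Fano variety} is a normal projective variety with klt singularities and ample anticanonical class.

\begin{theorem}[Birkar--Cascini--Hacon--McKernan, Corollary 1.3.3 of \cite{BCHM}]\label{thm:BCHM}
Let $(X,\Delta)$ be a projective $\QQ$-factorial klt pair such that $K_X+\Delta$ is not pseudoeffective. Then some $(K_X+\Delta)$-minimal model program $\phi:X\dashrightarrow X'$ ends with a Mori fibre space $X'\to S$. In particular $\phi$ is birational, $\phi^{-1}$ contracts no divisor, $(X',\phi_*\Delta)$ is $\QQ$-factorial and klt, $\dim S<\dim X'$, the fibres are connected, $\rho(X'/S)=1$, and $-(K_{X'}+\phi_*\Delta)$ is ample over $S$.
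\end{theorem}

\begin{theorem}[Liu--Zhuang \cite{LZ}]\label{thm:LZ}
Let $Y$ be a complex $\QQ$-Fano variety of dimension $d$. If $\epsilon(-K_Y,y)>d$ at some smooth point $y$, then $Y\cong\PP^d$.
\end{theorem}

\begin{theorem}[Kobayashi--Ochiai, Theorem 1.1 of \cite{KO}]\label{thm:KO}
Let $M$ be an ample line bundle on a projective manifold $X^n$, with $M^n=1$ and $h^0(X,M)\ge n+1$. Then $X\cong\PP^n$.
\end{theorem}

\section{The maximum principle and the proof of Proposition \ref{prop:van}}

For part (i), let $F$ be a line bundle with a Hermitian metric whose curvature form $\Theta\in2\pi c_1(F)$ satisfies $\Theta<cm\,\omega$. Suppose that $s\ne0$ is a holomorphic section of $\Omega^{\otimes m}\otimes F$. Let $x_0$ be a maximum point of $|s|^2$ and let $A$ be a good weight at $x_0$. Choose a unitary frame in which $R_A$ is diagonal, with entries $\lambda_1,\dots,\lambda_n\ge c$. The $\partial\bar\partial$-Bochner formula gives at $x_0$
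$$
0\ge A^{i\bar j}\partial_i\partial_{\bar j}|s|^2
\ge\sum_{k_1,\dots,k_m}\left(\lambda_{k_1}+\dots+\lambda_{k_m}-A^{i\bar j}\Theta_{i\bar j}\right)|s_{k_1\cdots k_m}|^2>0,
$$
which is absurd. Hence $H^0(X,\Omega^{\otimes m}\otimes F)=\{0\}$.

The case $F=\OO_X$, $m=2$ gives $h^{2,0}=0$. So $X$ is projective by Kodaira's theorem, $H^2(X,\RR)=N^1(X)_\RR$, and the K\"ahler cone is the ample cone. If $cmL-c_1(F)$ is ample, the $\partial\bar\partial$-lemma provides a metric on $F$ with $\Theta<cm\,\omega$. This proves (i).

For part (ii), recall that tensor products of semistable bundles are semistable in characteristic zero. With respect to $L$, the bundle $\Omega^{\otimes m}$ is therefore semistable of slope $\frac mnK_X\cdot L^{n-1}=-cmL^n$. A nonzero section of $\Omega^{\otimes m}\otimes F$ embeds $F^{-1}$ in $\Omega^{\otimes m}$. Thus $(cmL-c_1(F))\cdot L^{n-1}\le0$, and $cmL-c_1(F)$ is not ample. \qed

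\medskip

The first use of admissibility concerns the canonical bundle.

\begin{lemma}\label{lem:psef}
If $L$ is admissible and $D<L$ is a $\QQ$-divisor, then $K_X+(n+1)D$ is not pseudoeffective.
\end{lemma}

\begin{proof}
Suppose that it is. Choose a $\QQ$-divisor $D'$ with $D<D'<L$. Then $K_X+(n+1)D'$ is big. So for some $k\ge1$ with $kD'$ integral, $K_X^{k}\otimes F$ has a nonzero section, where $F=\OO_X(k(n+1)D')$. Now $K_X^k\subset\Omega^{\otimes kn}$, and $ckn\,L-c_1(F)=k(n+1)(L-D')$ is ample. This contradicts admissibility.
\end{proof}

\section{Jets, the volume and the Seshadri constant}

In this section $L$ is admissible. Let $D$ be a $\QQ$-divisor with $0<D<L$. Let $k\ge1$ be such that $kD$ is integral, $B=\OO_X(kD)$, and $V=H^0(X,B)\ne\{0\}$.

For $x\in X$ let $W_j(x)\subset S^j\Omega_x\otimes B_x$ be the space of Taylor terms of degree $j$ of those $\sigma\in V$ which vanish to order at least $j$ at $x$. Its dimension is the difference of the ranks at $x$ of two consecutive jet maps. So it has a constant value $r_j$ on a nonempty Zariski open set. Clearly
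$$
r_j\le b_j\doteqdot\binom{j+n-1}{n-1}.
$$

\begin{lemma}\label{lem:count}
With this notation,
\begin{equation}\label{eq:count}
h^0(X,kD)+\frac{n+1}{k}\sum_{j=0}^k(k-j)(b_j-r_j)<\binom{k+n}{n}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\mathcal K_0=V\otimes\OO_X$. For $j\ge1$ let $\mathcal K_j$ be the kernel of the jet map $V\otimes\OO_X\to J^{j-1}B$. Then $\mathcal K_j=0$ for large $j$, and $\mathcal G_j=\mathcal K_j/\mathcal K_{j+1}$ is a subsheaf of rank $r_j$ of $S^j\Omega\otimes B$. Put
$$
N=\dim V=\sum_jr_j,\qquad m=\sum_jj\,r_j.
$$
The sheaves $\mathcal G_j$ are torsion free, so they are locally free outside a subvariety of codimension at least two. There we have an injection of sheaves
$$
\OO_X\cong\det\mathcal K_0\cong\bigotimes_j\Lambda^{r_j}\mathcal G_j\longrightarrow\bigotimes_j\Lambda^{r_j}(S^j\Omega\otimes B)\subset\Omega^{\otimes m}\otimes B^{N}.
$$
By Hartogs' theorem it extends to a nonzero section of $\Omega^{\otimes m}\otimes B^N$ over $X$. If $cm\ge kN$, then $m\ge1$ and $cmL-kND$ is ample, which admissibility forbids. Hence $m<\frac{n}{n+1}kN$, and
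$$
\frac{kN}{n+1}<kN-m=\sum_{j\ge0}(k-j)r_j\le\sum_{j=0}^k(k-j)r_j.
$$
On the other hand
$$
\sum_{j=0}^k(k-j)b_j=\sum_{l=0}^{k-1}\binom{l+n}{n}=\binom{k+n}{n+1}=\frac{k}{n+1}\binom{k+n}{n}.
$$
The last two displays give (\ref{eq:count}).
\end{proof}

Drop the sum in (\ref{eq:count}) and let $k\to\infty$. This gives $D^n\le1$, and letting $D\to L$ we get $L^n\le1$. For the equality case we show that a curve of small degree through a very general point makes the sum large.

\begin{proposition}\label{prop:sesh}
If $L$ is admissible and $L^n=1$, then $\epsilon(L,x)\ge1$ for all $x$ outside a countable union of proper subvarieties.
\end{proposition}

\begin{proof}
There are countably many numerical classes of $\QQ$-divisors $D$ with $0<D<L$. Fix one divisor in each class. Take $x$ such that $\dim W_j(x)=r_j$ for all these $D$ and all $k,j$. Suppose that an irreducible curve $C$ through $x$ satisfies
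$$
L\cdot C=se,\qquad e=\mult_xC,\qquad 0<s<1.
$$
Let $\nu:\widetilde C\to X$ be the normalization of $C$. Choose a line bundle $P$ on $\widetilde C$, of degree $a\ge0$, such that $\nu^*T'X\otimes P$ is globally generated. Then $\nu^*\Omega$ is a subbundle of a direct sum of copies of $P$. Put $\theta=e/(e+a)\in(0,1]$. Fix also a nonzero vector $w$ in the tangent cone of $C$ at $x$. None of these choices depends on $D$ or $k$.

Let $\sigma\in H^0(X,kD)$ vanish to order exactly $j$ at $x$, and let $i\le j$ be its order at a general point of $C$. All derivatives of $\sigma$ of order less than $i$ vanish on $C$. So those of order $i$ define a nonzero section of $\nu^*(S^i\Omega\otimes B)$. This bundle is a subbundle of a sum of copies of $P^i\otimes\nu^*B$, so the section has at most $ia+kD\cdot C\le ia+kse$ zeros. Each derivative of order $i$ vanishes to order at least $j-i$ at $x$, so the section has at least $(j-i)e$ zeros over $x$. Therefore
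$$
i\ge\theta(j-sk).
$$

Let $\sigma_j$ be the Taylor term of degree $j$ of $\sigma$ at $x$. For a multi-index $|\gamma|<i$ the function $\partial^\gamma\sigma$ vanishes on $C$, and $\partial^\gamma\sigma_j$ is either zero or the initial form of $\partial^\gamma\sigma$. Hence $\partial^\gamma\sigma_j(w)=0$. Thus for $sk<j\le k$ every form in $W_j(x)$ vanishes at $[w]\in\PP^{n-1}$ to order at least
$$
i_j=\lceil\theta(j-sk)\rceil,\qquad 1\le i_j\le j.
$$
This imposes $\binom{i_j+n-2}{n-1}$ independent conditions on forms of degree $j$. It follows that
$$
b_j-r_j\ge\frac{\theta^{n-1}(j-sk)^{n-1}}{(n-1)!}\qquad\text{for }sk<j\le k.
$$
Insert this into (\ref{eq:count}), multiply by $n!/k^n$, and let $k\to\infty$. We obtain
$$
1\ge D^n+n(n+1)\theta^{n-1}\int_s^1(1-t)(t-s)^{n-1}\,dt=D^n+\theta^{n-1}(1-s)^{n+1}.
$$
Letting $D\to L$ gives $L^n<1$, a contradiction.
\end{proof}

\section{Mori fibre spaces and the proof of Theorem \ref{thm:alg}}

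Assume that $L$ is admissible and $L^n=1$. We first find integral divisors which approximate $L$.

\begin{proposition}\label{prop:mori}
Let $0<\delta<\frac1{n+1}$. There is an effective integral divisor $M$ on $X$ such that $h^0(X,M)\ge n+1$, the class $M-(1-\delta)L$ is pseudoeffective, and
$$
M\cdot L^{n-1}\le(1-\delta)^{1-n}.
$$
\end{proposition}

\begin{proof}
Choose a $\QQ$-divisor $D$ with $(1-\delta)L<D<L$. By Bertini's theorem there is an effective $\Delta\sim_\QQ(n+1)D$ such that $(X,\Delta)$ is klt. By Lemma \ref{lem:psef}, $K_X+\Delta$ is not pseudoeffective. Let $\phi:X\dashrightarrow X'$ and $X'\to S$ be as in Theorem \ref{thm:BCHM}, and put $D'=\phi_*D$.

Take a common resolution $p:W\to X$, $q:W\to X'$. Since $\phi^{-1}$ contracts no divisor, every $p$-exceptional divisor is $q$-exceptional. Hence
\begin{equation}\label{eq:neg}
q^*D'=p^*D+G
\end{equation}
with $G$ exceptional for $q$. As $-G$ is $q$-nef, the negativity lemma (Lemma 3.39 of \cite{KM}) shows that $G\ge0$.

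We claim that $X'\cong\PP^n$. Choose a very general point $x\in X$, so that the following hold: $\epsilon(L,x)\ge1$; the maps $p$ and $q$ are isomorphisms over neighborhoods of $x$ and $y=\phi(x)$; and the fibre $Y$ of $X'\to S$ through $y$ is klt, is smooth at $y$, and has $K_Y=K_{X'}|_Y$.

Let $C'\subset Y$ be an irreducible curve through $y$, and let $C\subset X$ be its strict transform. The strict transform of $C'$ in $W$ does not lie in the support of $G$. So (\ref{eq:neg}) gives $D'\cdot C'\ge D\cdot C$. Since $-(K_{X'}+(n+1)D')$ is ample over $S$,
$$
-K_Y\cdot C'>(n+1)D'\cdot C'\ge(n+1)(1-\delta)\,L\cdot C\ge(n+1)(1-\delta)\mult_yC'.
$$
In particular $-K_{X'}$ is ample over $S$, because $\rho(X'/S)=1$. Thus $Y$ is a $\QQ$-Fano variety, of dimension $1\le d\le n$, with
$$
\epsilon(-K_Y,y)\ge(n+1)(1-\delta)>n.
$$
By Theorem \ref{thm:LZ}, $Y\cong\PP^d$. Then $\epsilon(-K_Y,y)=d+1$, which forces $d=n$. This proves the claim.

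Let $\Pi\subset X'=\PP^n$ be a hyperplane. Then $D'\equiv\lambda\Pi$, and $0<\lambda<1$ since $D'$ is big and $-(K_{X'}+(n+1)D')$ is ample. Define $M=p_*q^*\Pi$. Rational functions with poles at most $\Pi$ pull back to rational functions with poles at most $M$, so $h^0(X,M)\ge n+1$.

Pushing (\ref{eq:neg}) forward gives $\lambda M\equiv D+p_*G$. Hence
$$
M-(1-\delta)L\equiv(1-\lambda)M+p_*G+\big(D-(1-\delta)L\big)
$$
is pseudoeffective. Finally, $p^*D$ and $q^*\Pi$ are nef and $\lambda q^*\Pi-p^*D\equiv G$ is effective. Replacing one factor at a time we get
$$
(1-\delta)^{n-1}M\cdot L^{n-1}\le M\cdot D^{n-1}=q^*\Pi\cdot(p^*D)^{n-1}\le\lambda^{n-1}\le1. \qedhere
$$
\end{proof}

We now finish the proof of Theorem \ref{thm:alg}. The linear function $\xi\mapsto\xi\cdot L^{n-1}$ is positive on nonzero pseudoeffective classes. Indeed it is the mass of a positive current in $\xi$ with respect to a K\"ahler form in $L$. So its sublevel sets in the pseudoeffective cone are compact, and each contains only finitely many integral classes.

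Apply Proposition \ref{prop:mori} along a sequence $\delta\to0$. After passing to a subsequence, the divisors obtained all have the same numerical class. Let $M$ be one of them. In the limit $M-L$ is pseudoeffective, and
$$
(M-L)\cdot L^{n-1}\le1-L^n=0.
$$
Therefore $M\equiv L$. So $M$ is an ample integral divisor with $M^n=1$ and $h^0(X,M)\ge n+1$. Theorem \ref{thm:KO} gives $X\cong\PP^n$, and then $L^n=1$ identifies $L$ with the hyperplane class. \qed

\begin{remark}
There is no gap below the value $1$ in Theorem \ref{thm:alg}. Let $X$ be the blow-up of $\PP^n$ at a point, let $E$ be the exceptional divisor, and let $\Pi$ be the pull-back of a hyperplane. For $0<t<1$ the class $L=\Pi-tE$ is ample, and $L^n=1-t^n$. If $\Omega^{\otimes m}\otimes F$ has a nonzero section, the semistability of $T'\PP^n$ gives $(cmL-c_1(F))\cdot\Pi^{n-1}\le0$. So $L$ is admissible.
\end{remark}

\section{The Ricci potential and the proof of Theorem \ref{thm:2}}

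Let $(X,\omega)$ be as in Theorem \ref{thm:1}. We now know that $X=\PP^n$ and $(n+1)[\omega]=2\pi c_1(X)$. So there is a smooth real function $f$ with
$$
\Ric_{i\bar j}=(n+1)g_{i\bar j}+f_{i\bar j}.
$$
If $f$ is constant then $\omega$ is K\"ahler--Einstein. By the uniqueness theorem of Bando and Mabuchi \cite{BM}, it is then the pull-back of $\omega_{FS}$ by an automorphism.

For a good weight $A$ put $P_A=R_A-c\,g\ge0$. Since $\tr R_A=A^{i\bar j}\Ric_{i\bar j}$, we have
\begin{equation}\label{eq:sub}
A^{i\bar j}f_{i\bar j}=\tr P_A\ge0.
\end{equation}
We shall apply Hopf's strong maximum principle (Theorem 3.5 of \cite{GT}). It requires the coefficients to be bounded and uniformly elliptic, but not continuous.

\begin{proposition}\label{prop:alt}
Either $(X,\omega)$ is holomorphically isometric to $(\PP^n,\omega_{FS})$, or there are a point $x_0$ and a weight $A$ at $x_0$ of rank at most $n-1$ such that
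\begin{equation}\label{eq:deg}
R_A=\frac{n+1}{n}\,g\qquad\text{and}\qquad\Ric\le(n+1)g\qquad\text{at }x_0.
\end{equation}
\end{proposition}

\begin{proof}
Suppose that $f$ is not constant, and let $x_0$ be a boundary point of the set where $f$ attains its maximum. There $(f_{i\bar j})\le0$, so $\Ric\le(n+1)g$. By (\ref{eq:sub}) every good weight at $x_0$ has $P_A=0$. It remains to see that one of them is singular.

The pairs $(x,A)$, with $A$ a good weight at $x$, form a compact set. If all good weights at $x_0$ were positive definite, there would be $\varepsilon>0$ such that every good weight at a point near $x_0$ has all eigenvalues at least $\varepsilon$. Choose one at each such point. Then (\ref{eq:sub}) is a uniformly elliptic inequality, and $f$ is constant near $x_0$. This contradicts the choice of $x_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:2}]
In case (i), $A^{i\bar j}=\alpha^{i\bar j}/\tr_\alpha\omega$ is a continuous field of positive definite good weights. By (\ref{eq:sub}) and the strong maximum principle, $f$ is constant.

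In case (ii) we exclude (\ref{eq:deg}). Let $Z$ be a centered complex Gaussian vector in $T'_{x_0}X$ with covariance $A$. By Wick's formula and the K\"ahler symmetries,
$$
\mathbb E\,R(Z,\overline Z,Z,\overline Z)=2A^{i\bar j}A^{k\bar l}R_{i\bar jk\bar l}=2c,\qquad
\mathbb E\,|Z|^4=1+\tr(A^2)\ge\frac{n}{n-1}.
$$
The last inequality holds because $A$ has trace one and rank at most $n-1$. So some holomorphic sectional curvature at $x_0$ is at most $2c\,\frac{n-1}{n}=2-\frac{2}{n^2}$, contrary to the assumption.

In case (iii), let $A$ be a good weight at an arbitrary point, and put $E^{i\bar j}=\frac1ng^{i\bar j}-A^{i\bar j}$. This tensor is trace-free. The scalar curvature is $n(n+1)+g^{i\bar j}f_{i\bar j}$, and expanding gives
$$
0\le E^{i\bar j}E^{k\bar l}R_{i\bar jk\bar l}=\frac{1}{n^2}\,g^{i\bar j}f_{i\bar j}-\frac2n\tr P_A+A^{k\bar l}(P_A)_{k\bar l}.
$$
Since $0\le A^{k\bar l}(P_A)_{k\bar l}\le\tr P_A$, it follows from (\ref{eq:sub}) that
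$$
\left(g^{i\bar j}+n^2A^{i\bar j}\right)f_{i\bar j}\ge0.
$$
This inequality is uniformly elliptic whatever the rank of $A$. Hence $f$ is constant.
\end{proof}

\end{document}
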